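\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\setcounter{section}{-1}

\title[Spectra of ergodic Abelian actions]{Spectra of ergodic Abelian actions admit no Borel characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the unitary operators equivalent to Koopman operators of probability preserving transformations form a complete analytic, hence non-Borel, set. So do the measures of maximal spectral type of ergodic transformations. The same holds for actions of every non-compact locally compact second countable Abelian group, even if the spectrum is required to be continuous and homogeneous of a prescribed multiplicity.
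\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a locally compact second countable Abelian group which is not compact. A measure preserving $G$-action $T$ on a non-atomic standard probability space $(X,\mu)$ gives rise to the Koopman representation
$$
U_T(g)f:=f\circ T_g .
$$
Unless the contrary is stated, it is restricted to $L^2_0(X,\mu)=L^2(X,\mu)\ominus\CC$. We call a unitary representation of $G$ \emph{realizable} if it is unitarily equivalent to some $U_T$. Our subject is
\begin{enumerate}
\item[({\bf Pr})] {\it the spectral realization problem: find a criterion for a unitary representation of $G$ to be realizable, and for a measure on $\wh G$ to represent the maximal spectral type of an ergodic $G$-action.}
\end{enumerate}

For ergodic actions with pure point spectrum the criterion goes back to Halmos and von Neumann: the eigenvalues are simple and, together with the trivial character, form a group. For $G=\Z$ and continuous spectrum, (Pr) is one of the main problems of the spectral theory of dynamical systems (see (Pr2) in \cite{D2}, and also \cite{KaL}). It has been approached from two sides.

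On the one side there are constructions. Every set of multiplicities containing $1$ was realized in \cite{KwL}. Rokhlin's problem on homogeneous spectrum was solved in \cite{Ry}, \cite{A1} for multiplicity $2$ and in \cite{A2} in general (see also \cite{D1}). Danilenko and Solomko \cite{DS} carried this solution over to a wide class of groups $G$. A transformation with simple Lebesgue spectrum is presented in the recent preprint \cite{O}.

On the other side there are a few obstructions. The spectral invariants of $U_T$ are symmetric, and the maximal spectral type of a free ergodic action has full support. The Foia\c s--Str\u atil\u a theorem \cite{FS} shows that these conditions are not sufficient (see \cite[\S3]{KaL}). Solecki \cite{So} found a constraint on the Koopman representations of the group of measurable $\T$-valued functions.

We show that no countable list of Borel obstructions is complete. By a \emph{tree} we mean a non-empty set of finite sequences of natural numbers which is closed under taking initial segments. The trees form a compact metrizable space. A subset $B$ of a standard Borel space is \emph{complete analytic} if it is analytic and every analytic set is the preimage of $B$ under a Borel map. Such a set is not co-analytic, and in particular not Borel. The set of trees having an infinite branch is complete analytic \cite[Theorem~27.1]{Ke}.

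\begin{Th}\label{MainTh}
Let $N\in\{1,2,\dots\}\cup\{\infty\}$. There is a Borel map $\mc T\mapsto\sigma_{\mc T}$ from the trees to the non-atomic probability measures on $\wh G$ with the following properties.
\begin{enumerate}
\item[(i)] If $\mc T$ has an infinite branch then $\sigma_{\mc T}$ is a measure of maximal spectral type of a free weakly mixing $G$-action whose spectrum is homogeneous of multiplicity $N$.
\item[(ii)] If $\mc T$ has no infinite branch then $\sigma_{\mc T}$ is not a measure of maximal spectral type of any probability preserving $G$-action.
\end{enumerate}
\end{Th}

\begin{Cor}\label{MainCor}
Each of the following sets is complete analytic:
\begin{enumerate}
\item[(a)] the set of realizable representations of $G$ in a fixed infinite dimensional separable Hilbert space;
\item[(b)] its subset of representations with continuous homogeneous spectrum of a given multiplicity $N$;
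\item[(c)] the set of probability measures of maximal spectral type of ergodic $G$-actions.
\end{enumerate}
\end{Cor}

Take for instance $G=\Z$ and $N=1$. Whether multiplication by $z$ in $L^2(\T,\sigma)$ is realizable cannot be expressed by countably many Boolean operations applied to inequalities between the Fourier coefficients of $\sigma$. It does not help to require such a condition, with a parameter, for all sequences of integers, all closed sets or all auxiliary measures, because this produces only co-analytic sets.

Thus (Pr) has a negative answer in the same sense in which Foreman, Rudolph and Weiss \cite{FRW} answered von Neumann's isomorphism problem. We follow them in using a reduction from trees. Their theorem concerns isomorphism of two given systems, whereas for (ii) we have to exclude all systems with a given spectrum.

The proof has three steps. In Section~\ref{TreeSec} we turn a branch of $\mc T$ into a cocycle with values in a finite group. The distributions of this cocycle do not depend on the branch, and yet a branch can be extracted from every cocycle with nearly the same distributions. In Section~\ref{DiscSec} we make these distributions a part of the maximal spectral type of an action of $D=\bigoplus_1^\infty\Z/p\Z$. In Sections~\ref{GenSec} and~\ref{LastSec} we pass from $D$ to $G$. There we adapt the method of generic actions of an auxiliary non-Abelian group, which is due to Ageev \cite{A2}, in the form given to it in \cite{DS}.

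\section{Cocycles associated with a tree}\label{TreeSec}

In this section a prime $p$ and a tree $\mc T$ are fixed. Two classical ingredients are used: the torsion module generated by a tree (cf.\ \cite{FrS}) and quadratic cocycles, as in Abramov's systems with quasi-discrete spectrum \cite{Ab}.

Let $\F\subset\Bbbk$ be the fields with $p$ and $p^2$ elements, $\tr\colon\Bbbk\to\F$ the trace, and $\omega:=e^{2\pi i/p}$. Let $R$ be the countable ring of rational functions in $\Bbbk(t)$ without a pole at $0$. Fix $c\in\Bbbk\setminus\F$ and put $\theta:=c+t$. Then
\begin{equation}\label{units}
a\theta+b\text{ is invertible in }R\text{ for all }(a,b)\in\F^2\setminus\{0\}.
\end{equation}

Let $M$ be the $\Bbbk$-vector space with basis $\{e_s\mid s\in\mc T\}\sqcup\{u_n\mid n\ge0\}$. We set
$$
te_\varnothing:=0,\qquad te_{s'}:=e_s\ \text{ if $s'$ is a child of $s$},\qquad tu_0:=0,\qquad tu_{n+1}:=u_n .
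$$
Since $t$ is locally nilpotent, this makes $M$ an $R$-module. The ring $R$ acts on the $\Bbbk$-dual of $M$ by transposition. Let $M'$ be the $R$-submodule generated by the coordinate functionals $e_s^*$, $u_n^*$. On $E:=M\oplus M'$ we define $\F$-bilinear forms
$$
[(m,m'),(n,n')]:=\tr n'(m),\qquad \la x,y\ra:=[x,y]+[y,x].
$$
We extend both to $L:=E\oplus E$ by summing over the two coordinates. The form $\la\cdot,\cdot\ra$ is symmetric and non-degenerate. Every symmetric $2\times2$ matrix over $R$ acts on $L$ and is self-adjoint for both forms.

Let $Z:=\operatorname{Hom}(L,\F)$. This is a compact group, and we write $\la v,z\ra$ for $z(v)$. The form $\la\cdot,\cdot\ra$ embeds $L$ into $Z$. Thus the countable group $L$ acts on $Z$ by translations, preserving the Haar measure $dz$.

Consider the rows
$$
\lambda_1:=(1,0),\quad\lambda_2:=(0,1),\quad\lambda_3:=(1,1),\quad\lambda_4:=(1,\theta)
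$$
as surjective maps $L\to E$, and let $L_i:=\ker\lambda_i$. Define symmetric matrices $C_i:=r_i\lambda_i^{\top}\lambda_i$, where
$$
r_1:=1,\qquad r_2:=-\theta,\qquad r_3:=-\frac{\theta}{\theta-1},\qquad r_4:=\frac1{\theta-1}.
$$
For $a\in\F^3$ put $C_a:=a_1C_1+a_2C_2+a_3C_3$.

\begin{Lem}\label{Matr}
We have $C_1+C_2+C_3+C_4=0$ and $L=L_i+L_j$ for $i\ne j$. For each $a\in\F^3$, the subgroup $C_aL$ is the orthogonal complement of $\ker C_a$ in $(L,\la\cdot,\cdot\ra)$.
\end{Lem}

\begin{proof}
The first assertion amounts to $r_1+r_3+r_4=r_3+\theta r_4=r_2+r_3+\theta^2r_4=0$. The second holds because any two of the rows form a matrix which is invertible over $R$, by \eqref{units}. Next,
$$
\det C_a=-\frac{\theta}{\theta-1}\bigl(a_2(a_1-a_3)\theta+a_1(a_3-a_2)\bigr).
$$
So $C_a$ is invertible unless $a_2(a_1-a_3)=a_1(a_3-a_2)=0$. In the latter case either two of the $a_i$ vanish or $a_1=a_2=a_3$. Hence $C_a$ is invertible, or zero, or a non-zero $\F$-multiple of some $C_i$. Only the last possibility needs an argument, and $i=2$ is obvious. If $\lambda_i=(1,r)$ then $\ker C_i=\{(-ry,y)\mid y\in E\}$. Its orthogonal complement is $\{(x,rx)\mid x\in E\}=C_iL$.
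\end{proof}

Let $H\subset L$ be the subgroup of order $p^4$ consisting of the elements
$$
h=((\alpha u_0,\beta e_\varnothing^*),0),\qquad\alpha,\beta\in\Bbbk .
$$
For such $h$ we set
$$
\wt h:=\bigl((\alpha(u_0+e_\varnothing),\,\beta(u_0^*+e_\varnothing^*)),0\bigr),\qquad q(h):=[\wt h,h]=\tr(\alpha\beta).
$$
Then $\la\wt h,h'\ra=q(h+h')-q(h)-q(h')$ is a non-degenerate form on $H$. Hence there is a unique continuous homomorphism $\rho\colon Z\to H$ with
$$
\la\wt h,\rho z\ra=\la\wt h,z\ra\qquad\text{for all }h\in H,\ z\in Z.
$$
It is the identity on $H$, and the annihilator of $\ker\rho$ in $L$ is $\{\wt h\mid h\in H\}$. We identify $H$ with $\Bbbk^2$, so that the finite group
$$
K:=\{(k_0,k_1,\dots,k_4)\in\F^H\times\F^4\mid k_1+k_2+k_3+k_4=0\}
$$
does not depend on $\mc T$. Write $1_w\in\F^H$ for the indicator of a point $w\in H$, and let
$$
\Sigma_h:=\{(1_{w+h}-1_w,\ q(w+h)-q(w))\mid w\in H\}\subset\F^H\times\F .
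$$
For $g\in L$, denote by $K_g$ the set of $k\in K$ satisfying the two conditions
\begin{equation}\label{Kg}
k_i=0\ \text{ whenever }g\in L_i\ (1\le i\le4),\qquad (k_0,k_1)\in\Sigma_g\ \text{ if }g\in H.
\end{equation}

Every character of $K$ is uniquely written as
$$
\chi(k)=\omega^{a_1k_1+a_2k_2+a_3k_3+\sum_w\eta(w)k_0(w)},\qquad a\in\F^3,\ \eta\in\F^H.
$$
We associate with it a function $\gamma_\chi$ on $L$:
\begin{equation}\label{gamma}
\gamma_\chi(g):=
\begin{cases}
p^{-4}\sum_{w\in H}\omega^{[\wt h,g]+\la\wt h,w\ra+\eta(w+\rho g)-\eta(w)},&\text{if }C_ag=h\in H,\\
0,&\text{if }C_ag\notin H.
\end{cases}
\end{equation}
No branch of $\mc T$ enters this definition.

By a \emph{cocycle} of an $L$-action on a probability space $Y$ we mean a measurable map $\Phi=(\phi_0,\dots,\phi_4)\colon L\times Y\to K$ with $\Phi(g+g',y)=\Phi(g,g'y)+\Phi(g',y)$.

\begin{Lem}\label{Branch}
If $\mc T$ has an infinite branch then there is a cocycle $\Phi\colon L\times Z\to K$ such that, for all $g\in L$ and $\chi\in\wh K$,
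\begin{enumerate}
\item[(i)] $\Phi(g,z)\in K_g$ for every $z\in Z$;
\item[(ii)] $\int_Z\chi(\Phi(g,z))\,dz=\gamma_\chi(g)$;
\item[(iii)] the representation $(U_\chi(g)f)(z):=\chi(\Phi(g,z))f(z+g)$ of $L$ in $L^2(Z)$ has a simple spectrum.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\varnothing=s_0,s_1,\dots$ be an infinite branch. Define an $R$-linear map $\iota\colon M\to M$ by $\iota u_n:=e_{s_n}$ and $\iota e_s:=0$. Its transpose $\iota^*$ sends $e_{s_n}^*$ to $u_n^*$ and the other coordinate functionals to $0$. Hence $\iota^*M'\subset M'$. As $\iota^2=0$, the map $A:=(1+\iota)\oplus(1+\iota^*)$ is an $R$-linear automorphism of $E$. It is self-adjoint for both forms. Let $A$ act on $L$ coordinatewise. Then it commutes with the $C_i$, and
\begin{equation}\label{Ah}
Ah=\wt h\qquad\text{for all }h\in H.
\end{equation}
We define
$$
\phi_0(g,z):=1_{\rho(z+g)}-1_{\rho z},\qquad \phi_i(g,z):=[AC_ig,g]+\la AC_ig,z\ra,\quad1\le i\le4.
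$$
By Lemma~\ref{Matr}, $\Phi$ takes values in $K$. The cocycle identity follows from
$$
[AC_ig,g']+[AC_ig',g]=\la AC_ig,g'\ra .
$$

(i) If $g\in L_i$ then $C_ig=0$, so $\phi_i(g,z)=0$. If $h\in H$ then $C_1h=h$, and \eqref{Ah} gives $\phi_1(h,z)=q(h)+\la\wt h,\rho z\ra=q(\rho z+h)-q(\rho z)$. So $(\phi_0,\phi_1)(h,z)\in\Sigma_h$.

(ii) We have
$$
\chi(\Phi(g,z))=\omega^{[AC_ag,g]+\la AC_ag,z\ra+\eta(\rho z+\rho g)-\eta(\rho z)}.
$$
If $C_ag\notin H$ then, by \eqref{Ah}, $AC_ag$ does not annihilate $\ker\rho$. Thus the integral over each coset of $\ker\rho$ vanishes. If $C_ag=h\in H$ then $AC_ag=\wt h$, the integrand depends only on $w=\rho z$, and we arrive at \eqref{gamma}.

(iii) Conjugating by the operator of multiplication by $\omega^{\eta(\rho z)}$, we may assume that $\eta=0$. The functions $f_v(z):=\omega^{\la v,z\ra}$, $v\in L$, form an orthonormal basis of $L^2(Z)$, and
$$
U_\chi(g)f_v=\omega^{[AC_ag,g]+\la v,g\ra}f_{v+AC_ag}.
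$$
Since $AC_aL=C_aL$, the space $L^2(Z)$ is an orthogonal sum of cyclic subspaces indexed by the cosets $v+C_aL$. The subgroup $\ker C_a$ acts on such a subspace by the character $\omega^{\la v,\cdot\ra}$. By Lemma~\ref{Matr}, different cosets give different characters. Therefore the spectral types of these subspaces are pairwise singular.
\end{proof}

We now prove a converse which tolerates errors. The second condition in \eqref{Kg} serves to exclude degenerate cocycles, by means of the next lemma. Fix $\beta\in\Bbbk$ with $\tr\beta=1$ and put $h_1:=((u_0,0),0)$ and $h_2:=((0,\beta e_\varnothing^*),0)$.

\begin{Lem}\label{Star}
Let $\Psi=(\psi_0,\psi_1)\colon H\to\F^H\times\F$ satisfy $\Psi(0)=0$ and $\Psi(h)-\Psi(h')\in\Sigma_{h-h'}$ for all $h,h'\in H$. Then $\psi_1(h_1+h_2)\ne\psi_1(h_1)+\psi_1(h_2)$.
\end{Lem}

\begin{proof}
For $h\ne0$, let $w_h\in H$ be a point representing $\Psi(h)$ as an element of $\Sigma_h$. The support of $\psi_0(h)$ is the pair $\{w_h,w_h+h\}$. Any two of these pairs intersect, since otherwise some difference $\psi_0(h)-\psi_0(h')$ would have four points in its support. There are at least $(p^4-1)/2>3$ distinct pairs. A family of more than three pairwise intersecting two-point sets has a common point, say $w$. Thus $w_h\in\{w,w-h\}$, whence $\psi_1(h)=\la\wt h,w\ra\pm q(h)$, with a sign that may depend on $h$. The first term is additive in $h$, while $q(h_1)=q(h_2)=0$ and $q(h_1+h_2)=1$.
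\end{proof}

The whole construction rests on the following lemma. Its proof combines the finite difference method from the Darmois--Skitovich theorem (see \cite{KLR}) with a majority argument as in \cite{BLR}.

\begin{Lem}\label{Decode}
There is $\varepsilon=\varepsilon(p)>0$ with the following property. Let $L$ act on a standard probability space $(Y,\nu)$, preserving $\nu$ but not necessarily ergodically. Suppose that $L^2(Y)$ is spanned by eigenfunctions with eigenvalues of the form $\omega^{\la v,\cdot\ra}$, $v\in L$. If this action has a cocycle $\Phi$ such that
$$
\nu\{y\mid\Phi(g,y)\notin K_g\}\le\varepsilon\qquad\text{for all }g\in L,
$$
then $\mc T$ has an infinite branch.
\end{Lem}

\begin{proof}
Let $\delta:=1/(100p^4)$ and $\varepsilon:=\delta/(8+p^4)$. For a function $f\colon Y\to\F$, put $\|f\|_\nu:=\nu\{f\ne0\}$ and $\Delta_gf:=f\circ g-f$. We abbreviate $\phi_i(g,\cdot)$ to $\phi_i(g)$.

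\emph{Step 1: reduction to the ergodic case.} For every invariant probability $\nu'$, the function $g\mapsto\|\phi_i(g)\|_{\nu'}$ is subadditive. Writing $g=g'+(g-g')$, we see that its maximum over a finite subgroup is at most twice its mean over that subgroup. Now exhaust $L_i$ by finite subgroups and apply monotone convergence. It follows that the integral of $\sup_{g\in L_i}\|\phi_i(g)\|_{\nu'}$ over the ergodic components $\nu'$ of $\nu$ is at most $2\varepsilon$. Hence
\begin{equation}\label{small}
\sum_{i=1}^4\sup_{g\in L_i}\|\phi_i(g)\|_{\nu'}+\sum_{h\in H}\nu'\{y\mid\Phi(h,y)\notin K_h\}\le\delta
\end{equation}
for a set of components of positive measure.

The hypothesis on eigenfunctions passes to almost every component. Indeed, approximate the indicators of a countable generating algebra by finite sums of eigenfunctions, with summable errors in $L^2(\nu)$. These approximations converge in $L^2(\nu')$ for almost every $\nu'$. So we may assume that $\nu$ is ergodic and satisfies \eqref{small}. From now on we omit the subscript $\nu$.

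\emph{Step 2: four bilinear forms.} For $1\le i\le4$, let
$$
\phi_i^{(2)}(g,g'):=\Delta_{g'}\phi_i(g)=\phi_i(g+g')-\phi_i(g)-\phi_i(g')
$$
and $\phi_i^{(3)}(g,g',g''):=\Delta_{g''}\Delta_{g'}\phi_i(g)$. Both are symmetric in their arguments. The number $\|\phi_i^{(3)}(g,g',g'')\|$ is subadditive in each argument. It is at most $4\delta$ if one of the arguments lies in $L_i$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Since $\phi_i=-\phi_j-\phi_k-\phi_l$, we have $\|\phi_i^{(3)}\|\le12\delta$ on $L_j\times L_k\times L_l$. Decompose three arbitrary arguments according to $L=L_i+L_j$, $L=L_i+L_k$ and $L=L_i+L_l$. Removing the three $L_i$-components costs $12\delta$ more. Therefore
$$
\|\Delta_{g''}\phi_i^{(2)}(g,g')\|\le24\delta\qquad\text{for all }g,g',g''\in L.
$$
Averaging over $g''$ and using the mean ergodic theorem, we obtain
$$
\sum_{b\in\F}\nu\{\phi_i^{(2)}(g,g')=b\}^2\ge1-24\delta .
$$
Hence there is a unique $b_i(g,g')\in\F$ with
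\begin{equation}\label{major}
\|\phi_i^{(2)}(g,g')-b_i(g,g')\|\le24\delta .
\end{equation}
Clearly $b_i$ is symmetric. We have
$$
\phi_i^{(2)}(g,g'+g'')=\phi_i^{(2)}(g,g')\circ g''+\phi_i^{(2)}(g,g''),\qquad\sum_{i=1}^4\phi_i^{(2)}=0,
$$
and $\|\phi_i^{(2)}(g,g')\|\le2\delta$ for $g\in L_i$. As $96\delta<1$, it follows that $b_i$ is bilinear, $\sum_ib_i=0$, and $b_i(L_i,L)=0$. Thus $b_i(g,g')=B_i(\lambda_ig,\lambda_ig')$ for a symmetric $\F$-bilinear form $B_i$ on $E$.

\emph{Step 3: an endomorphism of $E$.} Fix $g$ and let $f:=\omega^{\phi_1(g)}$. By \eqref{major},
$$
\operatorname{Re}\Bigl(\omega^{-b_1(g,g')}\int f\circ g'\cdot\overline f\,d\nu\Bigr)\ge1-48\delta>0\qquad\text{for all }g'\in L.
$$
By the mean ergodic theorem, $\omega^{b_1(g,\cdot)}$ is an eigenvalue of the action. Therefore $b_1(g,\cdot)=\la v,\cdot\ra$ for some $v\in L$. Taking $g=(x,0)$, we get an additive map $A'\colon E\to E$ with $B_1(x,x')=\la A'x,x'\ra$.

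Evaluate $\sum_ib_i=0$ at the pairs $((x,0),(0,x'))$ and $((x,0),(x',0))$. This gives
$$
B_3(x,x')+B_4(x,\theta x')=0,\qquad B_1(x,x')+B_3(x,x')+B_4(x,x')=0.
$$
Since $B_3$ and $B_4$ are symmetric, the first equation implies $B_4(\theta x,x')=B_4(x,\theta x')$. Together the two equations give $B_1(x,x')=B_4(x,(\theta-1)x')$. Hence $B_1(\theta x,x')=B_1(x,\theta x')$, that is,
\begin{equation}\label{comm}
A'\theta=\theta A'.
\end{equation}

\emph{Step 4: the branch.} By \eqref{small}, outside a set of measure at most $p^4\delta$ we have $\Phi(h,h'y)\in K_h$ for all $h,h'\in H$. For such $y$, the cocycle identity shows that Lemma~\ref{Star} applies to $\Psi(h):=(\phi_0,\phi_1)(h,y)$. So $\phi_1^{(2)}(h_1,h_2)$ does not vanish at $y$. Since $p^4\delta+24\delta<1$, we get $b_1(h_1,h_2)\ne0$. Consequently the $M$-component $m_0$ of $A'u_0$ satisfies $e_\varnothing^*(m_0)\ne0$.

The element $r:=\theta-c^p$ is invertible in $R$, and $tr=(\theta-c)(\theta-c^p)$ is a polynomial in $\theta$ with coefficients in $\F$. By \eqref{comm}, the product $tr$ commutes with $A'$. Let $m_n$ be the $M$-component of $r^nA'(r^{-n}u_n)$. Then $tm_{n+1}=m_n$, so
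$$
e_s^*(m_n)=\sum_{s'\text{ a child of }s}e_{s'}^*(m_{n+1}).
$$
Thus every vertex in the support of $m_n$ has a child in the support of $m_{n+1}$. Starting from $\varnothing$, we obtain an infinite branch of $\mc T$.
\end{proof}

\section{Actions of $\bigoplus\Z/p\Z$ with prescribed spectral type}\label{DiscSec}

In this section we prove a version of Theorem~\ref{MainTh} for the countably infinite Abelian group $D$ of exponent $p$. Here the Koopman representations are considered on the whole of $L^2$, constants included.

The group $L$ depends on the tree, so we first present it as a quotient of a fixed group. Let $M_\circ$ be the $\Bbbk$-vector space on the symbols $e_s,u_n$, and let $M_\circ'$ be the free $R$-module on the symbols $e_s^*,u_n^*$, where now $s$ runs over all finite sequences. Put $L_\circ:=(M_\circ\oplus M'_\circ)^2$. Sending $e_s$ and $e_s^*$ to $0$ for $s\notin\mc T$, we get an additive surjection $j=j_{\mc T}\colon L_\circ\to L$.

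An element of $L$ is determined by its coordinates, namely the coefficients of its $M$-components and the values of its $M'$-components at the basis vectors. We set the coordinates indexed by $s\notin\mc T$ equal to $0$. For fixed $g\in L_\circ$ and a fixed matrix $C$ over $R$, each coordinate of $Cjg$ depends on only finitely many of the conditions ``$s\in\mc T$''. It follows that, for fixed $g,v\in L_\circ$ and $h\in H$, the relations $C_ajg=h$, $jg=h$, $jg\in L_i$ and the quantities
\begin{equation}\label{Borel}
\la jv,jg\ra,\qquad\gamma_\chi(jg),\qquad K_{jg}
\end{equation}
depend on $\mc T$ in a Borel way.

We call $\mc T$ \emph{admissible} if
\begin{enumerate}
\item[(a)] for each $\chi\in\wh K$, the function $\gamma_\chi$ is the Fourier transform of a probability measure $\sigma_\chi$ on $\wh L$, and
\item[(b)] for each $g\in L$, the function $\chi\mapsto\gamma_\chi(g)$ is the Fourier transform of a probability measure on $K$ which is carried by $K_g$.
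\end{enumerate}
By Bochner's theorem and \eqref{Borel}, the admissible trees form a Borel set. By Lemma~\ref{Branch}, it contains every tree with an infinite branch. Those trees do not form a Borel set, so there is an admissible tree $\mc T_0$ without infinite branches.

Write $L^{(\N)}$ for the direct sum of countably many copies of $L$. We realize $D$ as
$$
D:=L_\circ^{(\N)}\times K.
$$
The map $j$ makes $L^{(\N)}\times K$ a quotient of $D$, and hence $\wh L^{\N}\times\wh K$ a closed subgroup of $\wh D$. For $v\in L^{(\N)}$, let $\wh v\in\wh L^\N$ be the character $g\mapsto\omega^{\sum_n\la v_n,g_n\ra}$. Enumerate $L_\circ^{(\N)}$ as $v^1,v^2,\dots$. For an admissible tree, let $\sigma_{\chi,v}$ be the translate of $\sigma_\chi^{\otimes\N}$ by $\wh v$, and set
$$
\tau_{\mc T}:=\frac1{|K|}\sum_{\chi\in\wh K}\sum_{l\ge1}2^{-l}\,\sigma_{\chi,jv^l}\otimes\delta_\chi .
$$
For the remaining trees, set $\tau_{\mc T}:=\tau_{\mc T_0}$. By \eqref{Borel}, each Fourier coefficient of $\tau_{\mc T}$ is a Borel function of $\mc T$. So $\mc T\mapsto\tau_{\mc T}$ is a Borel map into the probability measures on $\wh D$. The image of $\tau_{\mc T}$ in $\wh K$ is the uniform distribution. By (b), $\gamma_1\equiv1$ and $\sigma_1=\delta_1$. Hence $\tau_{\mc T}$ has an atom at the trivial character.

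\begin{Th}\label{DiscTh}
\begin{enumerate}
\item[(i)] If $\mc T$ has an infinite branch then there is a probability preserving $D$-action with a simple spectrum and maximal spectral type $\tau_{\mc T}$.
\item[(ii)] Let $S$ be a probability preserving $D$-action, not necessarily ergodic, whose maximal spectral type is absolutely continuous with respect to $\tau_{\mc T}$. If $S\upharpoonright K$ is free then $\mc T$ has an infinite branch.
\end{enumerate}
\end{Th}

\begin{proof}
(i) Take $\Phi$ from Lemma~\ref{Branch}. Let $L^{(\N)}\times K$, and thereby $D$, act on $Z^\N\times K$ by
$$
S_{(g,k)}(z,k'):=\Bigl(z+g,\ k'+k+\sum_n\Phi(g_n,z_n)\Bigr).
$$
The functions $\omega^{\sum_n\la v_n,z_n\ra}\chi(k')$, where $v\in L^{(\N)}$ and $\chi\in\wh K$, form an orthonormal basis. By Lemma~\ref{Branch}(ii), their spectral measures are $\sigma_{\chi,v}\otimes\delta_\chi$. Thus $\tau_{\mc T}$ is a measure of maximal spectral type of $S$.

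The subgroup $L^n$ acts on $L^2(Z^n)\otimes\chi$ by the outer tensor product of $n$ copies of $U_\chi$. This representation is cyclic by Lemma~\ref{Branch}(iii). We now use the Katok--Stepin criterion: a representation has a simple spectrum if and only if every finite set of vectors is arbitrarily close to some cyclic subspace (see \cite[Lemmata~1.2, 1.3]{DS}). It shows that the spectrum on $L^2(Z^\N)\otimes\chi$ is simple. For different $\chi$ the spectral types are mutually singular, so $S$ has a simple spectrum.

(ii) It is enough to treat admissible trees, since the result for $\mc T_0$ then shows that no such $S$ exists for the other ones. The measure $\tau_{\mc T}$ is carried by $\wh L^\N\times\wh K$, so $S$ factors through $L^{(\N)}\times K$. As $K$ is finite and acts freely, we can write the underlying space as $(Y,\nu)\times K$, with
$$
S_{(g,k)}(y,k')=(gy,\ k'+k+\Phi(g,y))
$$
for a cocycle $\Phi$ of an $L^{(\N)}$-action on $Y$. The part of $\tau_{\mc T}$ lying over $\chi=1$ is carried by the characters $\wh v$. Hence $L^2(Y)$ is spanned by eigenfunctions with these eigenvalues. In particular, the action on $Y$ of each summand $L$ of $L^{(\N)}$ satisfies the spectral hypothesis of Lemma~\ref{Decode}.

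Let $\varsigma_\chi$ be the spectral measure of the function $1\otimes\chi$ for $S\upharpoonright L^{(\N)}$. Its Fourier transform is $g\mapsto\int\chi(\Phi(g,y))\,d\nu(y)$. By hypothesis, $\varsigma_\chi=\sum_vf_v\,\sigma_{\chi,v}$ for some densities $f_v\ge0$. We can approximate $\varsigma_\chi$ in total variation by probability measures of the same form with finitely many terms, in which every density depends on finitely many coordinates. The $n$-th marginal of such a measure equals $\sigma_\chi$ for all large $n$. Hence the $n$-th marginal of $\varsigma_\chi$ tends to $\sigma_\chi$ in total variation. Denoting by $\Phi_n$ the restriction of $\Phi$ to the $n$-th summand, we obtain
$$
\max_{\chi\in\wh K}\ \sup_{g\in L}\Bigl|\int\chi(\Phi_n(g,y))\,d\nu(y)-\gamma_\chi(g)\Bigr|\to0\qquad\text{as }n\to\infty .
$$
By Fourier inversion on $K$ and (b), $\sup_{g\in L}\nu\{y\mid\Phi_n(g,y)\notin K_g\}\to0$. Lemma~\ref{Decode}, applied to $\Phi_n$ with $n$ large, provides an infinite branch.
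\end{proof}

\section{Generic $D$-valued cocycles with homogeneous spectrum}\label{GenSec}

In this section we construct a $G$-action with a $D$-valued cocycle which will carry Theorem~\ref{DiscTh} over to $G$. We follow the scheme of \cite[\S\S1, 2]{DS}, but apply it to actions together with their cocycles, and to all characters of $D$ at once. We begin with the choice of $p$.

\begin{Lem}\label{Comp}
There are a prime $p$, a compact metrizable Abelian group $\overline G$ and a continuous embedding $G\to\overline G$ with dense range such that $\overline G$ contains an infinite subgroup of exponent $p$ which meets $G$ trivially.
\end{Lem}

\begin{proof}
The group $\wh G$ is not discrete, so it is uncountable. Take a maximal independent family of elements of infinite or prime order in $\wh G$. Then $\wh G$ embeds into the divisible hull of the subgroup generated by this family. Hence the family is uncountable. So $\wh G$ contains a direct sum of uncountably many copies of $\Z$, or of $\Z/p\Z$ for some prime $p$. In the first case we put $p:=2$.

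Let $\Lambda_1$ be a countable dense subgroup of $\wh G$. Its intersection with the direct sum involves only countably many summands. Let $\Lambda_2$ be the sum of a countably infinite set of the other summands, so that $\Lambda_1\cap\Lambda_2=\{0\}$. Let $\overline G=\wh\Lambda_1\times\wh\Lambda_2$ be the dual of the discrete group $\Lambda_1\oplus\Lambda_2$. The natural homomorphism $G\to\overline G$ has dense range, and already its first coordinate is one-to-one. So $G$ meets $\{0\}\times\wh\Lambda_2$ trivially. It remains to note that $\wh\Lambda_2$ is $\T^\N$ or $(\Z/p\Z)^\N$.
\end{proof}

From now on $p$ is this prime and $D$ is the corresponding group from Section~\ref{DiscSec}. Let $F:=\Z/N\Z$ if $N<\infty$, and $F:=\bigoplus_1^\infty\Z/2\Z$ if $N=\infty$. The group $F$ acts by shifts on $J:=\bigoplus_{F\times\N}\Z/p\Z$. We set
$$
\Theta:=J\rtimes F,\qquad\Gamma:=G\times\Theta,\qquad J_m:=\{x-m\cdot x\mid x\in J\}\quad(0\ne m\in F).
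$$
The group $\Theta$ is countable and locally finite, and each $J_m$ is infinite. The next lemma is a variant of \cite[Lemma~1.6 and Theorem~1.7]{DS}.

\begin{Lem}\label{Mult}
Let $V$ be a unitary representation of $\Gamma$ in a separable Hilbert space such that no $J_m$ has a non-zero fixed vector. If $N<\infty$, suppose also that $V\upharpoonright(G\times F)$ has a simple spectrum. Then $V\upharpoonright G$ has a homogeneous spectrum of multiplicity $N$.
\end{Lem}

\begin{proof}
Since $\Theta$ commutes with $G$, it acts on the fibers of the spectral decomposition of $V\upharpoonright G$. In almost every fiber, no $J_m$ has a non-zero fixed vector. If such a fiber is finite dimensional then it contains an eigenvector of $J$. All $F$-translates of the corresponding character of $J$ occur in this fiber too. They are pairwise distinct, because a character fixed by $m$ is trivial on $J_m$. So the multiplicity is at least $|F|=N$ almost everywhere. If $N<\infty$, the $N$ translates by $F$ of a cyclic vector of $G\times F$ generate the space under $G$. So the multiplicity is at most $N$.
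\end{proof}

Let $W$ be a non-atomic standard probability space. Denote by $\mc P$ the group of all transformations
$$
(Q,\varphi)\colon W\times D\ni(w,d)\mapsto(Qw,d+\varphi(w)),
$$
where $Q\in\Aut(W)$ and $\varphi\colon W\to D$ is measurable. With the weak topology for $Q$ and convergence in measure for $\varphi$, it is a Polish group. We identify $d\in D$ with the central element $(\mathrm{id},d)$. The continuous homomorphisms
$$
\pi\colon\Gamma\ni\gamma\mapsto(Q_\gamma,\varphi_\gamma)\in\mc P
$$
form a Polish space under uniform convergence on compact sets.

For $\xi\in\wh D$, let $\mc H_\xi:=L^2(W)$ if $\xi\ne1$, and $\mc H_1:=L^2_0(W)$. Define a unitary representation $V^\pi_\xi$ of $\Gamma$ in $\mc H_\xi$ by
$$
V_\xi^\pi(g,\vartheta)f:=(\xi\circ\varphi_{(g,\vartheta^{-1})})\cdot f\circ Q_{(g,\vartheta^{-1})},\qquad g\in G,\ \vartheta\in\Theta .
$$
Conjugation of $\pi$ by an element of $\mc P$ replaces each $V_\xi^\pi$ by an equivalent representation.

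We call $\pi$ \emph{regular} if the action $(Q_\gamma)_{\gamma\in\Gamma}$ is free and all $\varphi_\gamma$ take values in one finite subgroup $D_0\subset D$. A regular $\pi$, together with the translations by $D_0$, defines a free probability preserving action of $\Gamma\times D_0$ on $W\times D_0$. Conversely, the space of any free probability preserving action of $\Gamma\times D_0$ can be identified with $W\times D_0$ in a $D_0$-equivariant way, and then the action defines a regular $\pi$.

We use the Rokhlin lemma in the following form \cite{Se}, \cite{OW}. Let a group $\R^a\times\Z^b\times C$, with $C$ compact and metrizable, act freely on a standard probability space, preserving the measure. Then for every box $B\subset\R^a\times\Z^b$ and every $\epsilon>0$ there is a Borel set $Y$, equipped with a finite measure, such that the map $(\gamma,y)\mapsto\gamma y$ is a measure preserving bijection of $(B\times C)\times Y$ onto a set of measure greater than $1-\epsilon$. Here $B\times C$ carries the Haar measure. The image is called a tower with base $Y$.

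\begin{Lem}\label{Dense}
If $\pi$ and $\pi'$ are regular then $\pi'$ is a limit of regular homomorphisms conjugate to $\pi$.
\end{Lem}

\begin{proof}
Choose one $D_0$ for both of them. Fix a compact set $\Gamma_0\subset\Gamma$ and $0<\epsilon<1$. By \cite[Theorem~9.8]{HR} and the local finiteness of $\Theta$, the set $\Gamma_0$ lies in an open subgroup $\R^a\times\Z^b\times C$ of $\Gamma$ with $C$ compact. Take a box $B$ so large that each $\gamma\in\Gamma_0$ moves less than an $\epsilon$-fraction of $B\times C$ out of $B\times C$.

Choose towers of shape $B\times C\times D_0$ for the two actions on $W\times D_0$. The orbits of a free probability preserving action of a non-compact group are null sets. So the bases of the towers are non-atomic, and we can shrink them until both towers have measure $1-\epsilon$. An isomorphism of the bases induces an isomorphism of the towers which commutes with $D_0$. The complements of the towers are $D_0$-invariant sets of equal measure. Hence this isomorphism extends to an automorphism of $W\times D_0$ commuting with $D_0$. Such an automorphism is given by an element $P=(Q,\varphi)\in\mc P$ with $\varphi(W)\subset D_0$. The homomorphism $P\pi P^{-1}$ is regular. For each $\gamma\in\Gamma_0$, the transformations $P\pi(\gamma)P^{-1}$ and $\pi'(\gamma)$ of $W\times D_0$ coincide outside a set of measure $2\epsilon$.
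\end{proof}

Let $\mc C$ be the closure of the set of regular homomorphisms.

\begin{Th}\label{GenTh}
A generic $\pi\in\mc C$ has the following properties:
\begin{enumerate}
\item[(i)] the homomorphism $G\ni g\mapsto Q_g$ is one-to-one;
\item[(ii)] the closure of $\pi(G)$ in $\mc P$ contains $D$;
\item[(iii)] for every $\xi\in\wh D$, the representation $V_\xi^\pi\upharpoonright G$ has a continuous homogeneous spectrum of multiplicity $N$.
\end{enumerate}
\end{Th}

\begin{proof}
The group $\wh D$ is covered by the compact sets $\Xi_0:=\{1\}$ and $\Xi_d:=\{\xi\mid\xi(d)\ne1\}$, $0\ne d\in D$. On each of them $\mc H_\xi$ does not depend on $\xi$, and $V^\pi_\xi$ is jointly continuous in $(\pi,\xi)$. For $d\in D$, consider the conditions
\begin{enumerate}
\item[($\mathrm A_d$)] $d\in\overline{\pi(G)}$;
\item[($\mathrm B_d$)] for each $\xi\in\Xi_d$, $V_\xi^\pi\upharpoonright G$ has no eigenvectors and no $V^\pi_\xi\upharpoonright J_m$ has a non-zero fixed vector;
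\item[($\mathrm C_d$)] for each $\xi\in\Xi_d$, $V_\xi^\pi\upharpoonright(G\times F)$ has a simple spectrum.
\end{enumerate}
The last one is imposed only if $N<\infty$. By Lemma~\ref{Mult}, it suffices to show that (i) and each of these countably many conditions define dense $G_\delta$ subsets of $\mc C$.

We check the $G_\delta$ property first. For ($\mathrm A_d$) it is clear. For (i), cover $G\setminus\{0\}$ by countably many compact sets; the requirement that $Q_g\ne\mathrm{id}$ on one of them is open. Next, a representation has no non-zero fixed vectors if and only if, for each vector from a countable dense set, the convex hull of its orbit contains arbitrarily short vectors. This is a $G_\delta$ condition. So is the absence of eigenvectors for a representation $V$ of $G$, because it means the absence of fixed vectors for $V\otimes\overline V$. So is the simplicity of the spectrum, by the Katok--Stepin criterion. Finally, if $\mc O\subset\mc C\times\Xi_d$ is open then $\{\pi\mid\{\pi\}\times\Xi_d\subset\mc O\}$ is open, by compactness of $\Xi_d$. Therefore ($\mathrm B_d$) and ($\mathrm C_d$) are $G_\delta$ conditions.

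All our conditions are invariant under conjugation. By Lemma~\ref{Dense}, it remains to satisfy each of them separately by one regular $\pi$. Every regular $\pi$ satisfies (i).

($\mathrm A_d$) Let $D_0$ be generated by $d$. By Lemma~\ref{Comp}, the embedding of $G$ extends to an embedding of $G\times D_0$ into $\overline G$. Let $G\times D_0$ act on $\overline G$ by translations, and take the product with a free $\Theta$-action. We get a free action of $\Gamma\times D_0$. If $g_n\in G$ tend to the image of $d$ in $\overline G$, then $\pi(g_n)\to d$.

($\mathrm B_d$) With the same $D_0$, take a free mixing action of $\Gamma\times D_0$, for example the Poisson suspension of its action on itself \cite{OW}. For $\xi\in\Xi_d$, the map $f\mapsto f\otimes(\xi\upharpoonright D_0)$ embeds $\mc H_\xi$ equivariantly into $L^2_0(W\times D_0)$. So the matrix coefficients of $V_\xi^\pi$ vanish at infinity. This suffices, since $G$ and the $J_m$ are closed non-compact subgroups of $\Gamma$.

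($\mathrm C_d$) Here we take $D_0=\{0\}$, as in \cite[Lemma~1.4]{DS}. By Lemma~\ref{Comp}, we may regard $J$ as a subgroup of $\overline G$ which meets $G$ trivially. Let $\Gamma$ act on $\overline G\times F$ by
$$
Q_{(g,x,m)}(y,n):=(y+g+(-n-m)\cdot x,\ n+m),\qquad g\in G,\ x\in J,\ m\in F.
$$
This action is free. The subgroup $G\times F$ acts by a dense group of translations, so its spectrum is simple. As $\varphi_\gamma=0$, the same is true of $V^\pi_\xi\upharpoonright(G\times F)$ for every $\xi$.
\end{proof}

\section{General case}\label{LastSec}

We now combine Theorems~\ref{DiscTh} and~\ref{GenTh}. The skew products used below are known as Rokhlin extensions (see \cite{LL}). The separation of spectral types by weak limits is a standard tool in the multiplicity problem (see \cite[\S2]{D2}).

Fix $\pi$ as in Theorem~\ref{GenTh} and write $V_\xi:=V^\pi_\xi\upharpoonright G$. Fix orthonormal bases in $L^2(W)$ and $L^2_0(W)$. Let $\kappa_\xi$ be the sum, with weights $2^{-n}$, of the spectral measures for $V_\xi$ of the basis vectors of $\mc H_\xi$. Then $\kappa_\xi$ is a non-atomic probability measure of maximal spectral type of $V_\xi$, and it depends on $\xi$ in a Borel way. We define
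$$
\sigma_{\mc T}:=\int_{\wh D}\kappa_\xi\,d\tau_{\mc T}(\xi),\qquad\wt\sigma_{\mc T}:=\int_{\wh D}\delta_\xi\otimes\kappa_\xi\,d\tau_{\mc T}(\xi).
$$
The measure $\sigma_{\mc T}$ on $\wh G$ is non-atomic, and the map $\mc T\mapsto\sigma_{\mc T}$ is Borel. For each $d\in D$, choose $g_{d,n}\in G$ with $\pi(g_{d,n})\to d$ as $n\to\infty$.

\begin{Lem}\label{Pi}
For each tree $\mc T$ there is a Borel map $\Pi\colon\wh G\to\wh D$ such that $\xi=\Pi(\zeta)$ for $\wt\sigma_{\mc T}$-almost all $(\xi,\zeta)$. In particular, $\Pi$ takes $\sigma_{\mc T}$ to $\tau_{\mc T}$. For each $d\in D$, the functions $\zeta\mapsto\zeta(g_{d,n})$ converge in $L^2(\sigma_{\mc T})$ to $\zeta\mapsto\Pi(\zeta)(d)$.
\end{Lem}

\begin{proof}
For every $\xi$, the operators $V_\xi(g_{d,n})$ converge strongly to $\xi(d)I$. By dominated convergence,
$$
\int|\zeta(g_{d,n})-\xi(d)|^2\,d\wt\sigma_{\mc T}(\xi,\zeta)\to0.
$$
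Hence $\xi(d)$ coincides almost everywhere with a Borel function of $\zeta$. Since $D$ is countable, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTh}]
(i) Let $S$ be the $D$-action from Theorem~\ref{DiscTh}(i), and let $X'$ be its space. Define a $G$-action $T$ on $W\times X'$ by
$$
T_g(w,x):=(Q_gw,\ S_{\varphi_g(w)}x).
$$
We identify $L^2(X')$ with $L^2(\wh D,\tau_{\mc T})$ in such a way that $S_d$ acts as multiplication by $\xi(d)$. The constants then correspond to the atom at $\xi=1$. Consequently
$$
L^2_0(W\times X')=\int_{\wh D}^\oplus\mc H_\xi\,d\tau_{\mc T}(\xi)\quad\text{and}\quad U_T=\int_{\wh D}^\oplus V_\xi\,d\tau_{\mc T}(\xi).
$$
Consider the representation $(d,g)\mapsto\int^\oplus\xi(d)V_\xi(g)\,d\tau_{\mc T}(\xi)$ of $D\times G$. Its maximal spectral type is $\wt\sigma_{\mc T}$. By Theorem~\ref{GenTh}(iii), its multiplicity function equals $N$ almost everywhere. By Lemma~\ref{Pi}, the projection $\wh D\times\wh G\to\wh G$ is one-to-one on a set of full $\wt\sigma_{\mc T}$-measure. Hence $U_T$ has maximal spectral type $\sigma_{\mc T}$ and homogeneous spectrum of multiplicity $N$.

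Since $\sigma_{\mc T}$ is non-atomic, $T$ is weakly mixing. It is faithful by Theorem~\ref{GenTh}(i). The stabilizers of an ergodic action of an Abelian group are constant almost everywhere, so $T$ is free.

(ii) Let $T$ be any probability preserving $G$-action on $(X,\mu)$ with maximal spectral type $\sigma_{\mc T}$. We must find an infinite branch of $\mc T$. Since $\sigma_{\mc T}$ has no atoms, $T$ is ergodic.

By Lemma~\ref{Pi} and the spectral theorem, for each $d\in D$ the operators $U_T(g_{d,n})$ converge strongly in $L^2(X,\mu)$ to a unitary operator. This operator fixes the constants and acts on $L^2_0(X,\mu)$ as the spectral multiplier $\zeta\mapsto\Pi(\zeta)(d)$. The Koopman operators form a closed subgroup of the unitary group of $L^2(X,\mu)$. So the limit is the Koopman operator of some $S_d\in\Aut(X,\mu)$.

As $\Pi(\zeta)$ is a character, $S=(S_d)_{d\in D}$ is an action of $D$. It commutes with $T$. Its maximal spectral type on $L^2(X,\mu)$ is $\tau_{\mc T}+\delta_1$, which is equivalent to $\tau_{\mc T}$. The image of $\tau_{\mc T}$ in $\wh K$ has full support, so $S_k\ne\mathrm{id}$ for $0\ne k\in K$. The set of fixed points of such an $S_k$ is $T$-invariant and hence null. Thus $S\upharpoonright K$ is free. By Theorem~\ref{DiscTh}(ii), $\mc T$ has an infinite branch.
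\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
The spaces of representations and of actions of $G$ are Polish under uniform convergence on compact sets. Identify $\wh G$ with $[0,1]$ as a Borel space. For a non-atomic probability $\sigma$ on $\wh G$, let $\zeta_\sigma\colon[0,1]\to\wh G$ be its quantile function. It is an isomorphism (mod~$0$) of the Lebesgue measure with $\sigma$, and $\zeta_\sigma(x)$ is jointly Borel in $(\sigma,x)$. Let $U^\sigma(g)$ be the operator of multiplication by $\zeta_\sigma(\cdot)(g)$ in the orthogonal sum of $N$ copies of $L^2([0,1])$. The map $\sigma\mapsto U^\sigma$ is Borel, and $U^\sigma$ has maximal spectral type $\sigma$ and homogeneous spectrum of multiplicity $N$.

The set (a) is the image of a Polish space under the continuous map $(T,V)\mapsto VU_TV^{-1}$, where $V$ runs over the unitary operators from $L^2_0(X,\mu)$ onto the given Hilbert space. So it is analytic. The set (b) is the intersection of (a) with the analytic set of representations equivalent to some $U^\sigma$. The set (c) is analytic because the ergodic actions form a Borel set, a measure of maximal spectral type can be chosen as a Borel function of $T$, and equivalence of measures is a Borel relation.

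By Theorem~\ref{MainTh}, the set of trees with an infinite branch is the preimage of (c) under $\mc T\mapsto\sigma_{\mc T}$. It is also the preimage of both (a) and (b) under $\mc T\mapsto U^{\sigma_{\mc T}}$.
\end{proof}

Our argument recovers the $D$-action from the weak closure of the $G$-action, so it does not apply to mixing systems. We do not know whether the measures of maximal spectral type of mixing transformations form a Borel set.

\end{document}
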